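\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\def\mb{\mathscr{B}}
\def\mf{\mathscr{F}}
\def\mg{\mathscr{G}}
\def\mh{\mathscr{H}}
\def\bs{\setminus}
\def\ff{\mathbb{F}_q}
\def\E{\mathbb{E}}
\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks

\begin{document}

\title{\bf More on the Erd\H{o}s matching problem for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mf$ be a family of $k$-subspaces of $\ff^n$ in which no $s+1$ members are pairwise disjoint. Ihringer conjectured that a largest such family is a union of $s$ intersecting families or the complement of such a union. We find the maximum size of $\mf$ and all extremal families when $8s\le q^{n-2k}$ and, for large $n$, when $s\le\alpha_q(q^n-1)/(q^k-1)$, where $\alpha_q\ge1/3$ and $\alpha_q\to1/2$ as $q\to\infty$. We also disprove the conjecture for every $k\ge2$ and every even $q\ge16$. The counterexamples show that the limit $1/2$ is best possible for even $q$.
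\end{abstract}

\section{Introduction}

In 1965, Erd\H{o}s \cite{E} asked how large a family of $k$-sets can be if it has no $s+1$ pairwise disjoint members. His conjectured answer is known as the Erd\H{o}s matching conjecture; see \cite{BDE,CSW,F,FK} for the main steps towards it. The same question makes sense for subspaces.

Throughout, $V$ is a vector space of dimension $n$ over $\ff$, and $\gb Vk$ is the set of its $k$-subspaces, where $k\ge2$ and $n\ge2k$. Write $\gb nk=|\gb Vk|$ and $[j]=(q^j-1)/(q-1)$. Subspaces of dimension $1$, $2$ and $3$ are called \emph{points}, \emph{lines} and \emph{planes}. We identify a subspace with its set of points, so two subspaces are \emph{disjoint} if they share only the zero vector. A \emph{matching} is a set of pairwise disjoint subspaces, and the \emph{matching number} $\nu(\mf)$ of $\mf\subseteq\gb Vk$ is the largest size of a matching in $\mf$. Clearly $\nu(\mf)\le[n]/[k]$.

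Families with $\nu(\mf)\le1$ are called \emph{intersecting}, and their maximum size is given by the Erd\H{o}s-Ko-Rado theorem for vector spaces \cite{FW,H}. Ihringer \cite{I} studied general $s$. He conjectured that a largest family with $\nu(\mf)\le s$ is a union of $s$ intersecting families or the complement of such a union. His main theorem, in its simplified form, confirms this for
\begin{equation}\label{old}
16s\le\min\left\{q^{(n-k)/4},\ q^{(n-2k+1)/3}\right\}.
\end{equation}
For larger $s$ he gave families of a different structure which come close to the unions in size. His theorem is the main tool in Heering's work \cite{He} on Kneser graphs of flags. A second analogue of Erd\H{o}s's problem forbids $s+1$ members whose sum is direct. It was posed in \cite{FSYZ} and solved by Iarovikova and Kupavskii \cite{IK}. That problem concerns only $s<n/k$, whereas here $s$ may be exponential in $n$.

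For a set $S$ of points, put
$$\mh_1(S)=\left\{F\in\gb Vk:|F\cap S|\ge1\right\},\qquad\mh_2(S)=\left\{F\in\gb Vk:|F\cap S|\ge2\right\}.$$
Then $\nu(\mh_i(S))\le|S|/i$, and $\mh_1(S)$ is a union of $|S|$ intersecting families. For $1\le s\le[n-k+1]$, let $m$ be the integer with $[m]<s\le[m+1]$, and write
$$h(n,k,s)=\gb nk-q^{mk}\gb{n-m}k+(s-[m])\,q^{m(k-1)}\gb{n-m-1}{k-1}.$$
We call a set of $s$ points \emph{compact} if it lies in an $(m+1)$-subspace $U$ and meets every line of $U$. One example is a hyperplane of $U$ together with any $s-[m]$ further points of $U$.

In this paper, we show that compact sets give the extremal families until $s$ reaches a constant fraction of $[n]/[k]$, and that Ihringer's conjecture is false in general.

\begin{thm}\label{main1}
Let $s$ be a positive integer with $8s\le q^{n-2k}$. If $\mf\subseteq\gb Vk$ and $\nu(\mf)\le s$, then $|\mf|\le h(n,k,s)$. Equality holds if and only if $\mf=\mh_1(S)$ for a compact set $S$ of $s$ points.
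\end{thm}

\begin{thm}\label{main2}
Let $n$ be sufficiently large in terms of $q$ and $k$. Then the conclusion of Theorem \ref{main1} holds for every positive integer $s$ with
$$s\le\alpha_q\frac{[n]}{[k]},\qquad\text{where}\quad\alpha_q=\max\left\{\frac13,\ \frac12\left(1-\frac1q-\frac1{q^2}\right)\right\}.$$
\end{thm}

\begin{thm}\label{main3}
Let $q\ge4$ be even, $n\ge3k$ and $s=(q/2+1)q^{n-k-1}$. Suppose that $\mf\subseteq\gb Vk$ has the largest size among all families with $\nu(\mf)\le s$.
\begin{itemize}
\item[\rm(i)] We have $|\mf|>h(n,k,s)$, and $\mf$ is not a union of $s$ intersecting families.
\item[\rm(ii)] If $q\ge16$ and $n$ is sufficiently large in terms of $q$ and $k$, then $\gb Vk\bs\mf$ is not a union of $s$ intersecting families. Nor is it equal to $\mh_1(S)$ for a point set $S$ of any size.
\end{itemize}
\end{thm}

For $n>2k$, the range of Theorem \ref{main1} contains (\ref{old}). In Theorem \ref{main3} we have $s\le(\frac12+\frac1q)[n]/[k]$. So for even $q$ and large $n$, unions of $s$ intersecting families first fail to be extremal at $s=(\frac12+O(\frac1q))[n]/[k]$.

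One step of our argument resembles the cover method as used by Yao, Liu and Wang \cite{YLW} for cross $t$-intersecting families. They split a family into the members containing a minimum cover of the other family and a remainder. They bound the remainder by enlarging a subspace with the help of a member which it fails to cover. We split $\mf$ into the members meeting a point set $S$ and a remainder, and the union of a matching takes the place of that member (Lemma \ref{cover}). This alone handles $s$ up to about $q^{n-3k}$. Theorem \ref{main1} also needs a third moment estimate for the remainder. For Theorem \ref{main2} we find most of $S$ by rounding a fractional cover (Lemma \ref{round}). For sets, fractional covers were applied to the matching problem in \cite{AFHRRS}.

\section{Inequalities concerning families with bounded matching number}

This section collects the estimates on which the three theorems rest. Write
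$$N=[n],\quad K=[k],\quad M=\frac NK,\quad D=\gb{n-1}{k-1},\quad D_2=\gb{n-2}{k-2}.$$
A point lies in $D$ members of $\gb Vk$, and two distinct points lie in $D_2$ members. Moreover,
$$\gb nk=MD,\qquad D_2=\frac{K-1}{N-1}D\le\frac DM,\qquad q^{n-k}\le M\le[n-k+1].$$
For a point $P$, let $\mf_P=\{F\in\mf:P\in F\}$. We always assume $1\le s\le[n-k+1]$ and $[m]<s\le[m+1]$, so that $m\le n-k$. Put
$$\Lambda=q^{m(k-1)}\gb{n-m-1}{k-1}.$$
This is the number of $k$-subspaces whose intersection with a given $(m+1)$-subspace is a given point. We shall also use that, for $i\ge1$,
\begin{equation}\label{prod}
\prod_{j=1}^i(1-q^{-j})\ge(1-q^{-1})\Big(1-\sum_{j=2}^iq^{-j}\Big)=1-q^{-1}-q^{-2}+q^{-i-1}.
\end{equation}

\begin{lem}\label{slope}
We have $\Lambda/D\ge1-(K-1)s/N$ and $\Lambda/D\ge1-q^{-1}-q^{-2}+q^{-k}$.
\end{lem}
\begin{proof}
Take an $m$-subspace and a point outside it. Exactly $\Lambda$ of the $k$-subspaces contain the point and miss the $m$-subspace. Hence $\Lambda\ge D-[m]D_2\ge D-(s-1)D_2$, which gives the first bound. The second follows from (\ref{prod}) and
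\[
\frac\Lambda D=\prod_{i=0}^{k-2}\frac{q^{n-1}-q^{m+i}}{q^{n-1}-q^i}\ge\prod_{j=1}^{k-1}(1-q^{-j}).\qedhere
\]
\end{proof}

Our first aim is a sharp bound on $|\mh_1(T)|$ for a point set $T$. The bound (Lemma \ref{metsch}) is due to Metsch \cite{M}. We include a proof, since we need the case of equality as well.

For a point $Q\notin T$, let $b_T(Q)$ be the number of lines through $Q$ which meet $T$. These lines form a point set $T/Q$ of $V/Q$. Put
$$\ell_T(Q)=|T|-b_T(Q),\qquad x(T)=\sum_L(|L\cap T|-1),\qquad\mu(T)=x(T)-|T|+1,$$
where $L$ runs over the lines meeting $T$. Note that $x(T\cup\{Q\})=x(T)+b_T(Q)$, and that $\mu(T)=0$ if $T$ is non-empty and collinear. The next lemma is an averaged form of an inequality conjectured by Metsch and proved by Sz\H{o}nyi and Weiner \cite{SW}.

\begin{lem}\label{plane}
If $T$ spans a plane $\pi$, then
$$\sum_{Q\in\pi\bs T}\ell_T(Q)(b_T(Q)-1)\le|\pi\bs T|\,\mu(T).$$
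\end{lem}
\begin{proof}
Write $u=|T|-1$, $\mu=\mu(T)$ and $v=|\pi\bs T|=q^2+q-u$. We may assume $v>0$. Let $r\le q$ be the mean of $b_T(Q)-1$ over $\pi\bs T$. Since $\ell_T(Q)=u-(b_T(Q)-1)$, by concavity it suffices to show $r(u-r)\le\mu$.

Exactly $(q+1)|T|-x(T)$ lines of $\pi$ meet $T$. Counting their points outside $T$ gives $v(r+1)=(q+1)(q|T|-x(T))$, that is, $vr=uq^2-(q+1)\mu$. Therefore
$$(q+1)\big(\mu-r(u-r)\big)=(q-r)\big(uq-(q+1)r\big),$$
and it remains to check $(q+1)r\le uq$. This is clear if $u\ge q+1$. For $2\le u\le q$, we use its equivalent form $qu^2\le(q+1)^2\mu$. Build $T$ from a triangle by adding one point at a time. Each new point increases $x$ by at least $2$, so $\mu\ge u-1$. Thus $u^2/\mu\le u+2\le(q+1)^2/q$, as required.
\end{proof}

Define $\sigma(T)=x(T)-[m]|T|+\gb{m+1}2$. With $t=|T|$, double counting gives
\begin{equation}\label{loss}
\begin{aligned}
\sum_{Q\notin T}\ell_T(Q)&=\sum_L(|L\cap T|-1)(q+1-|L\cap T|)=(q+1)x(T)-t(t-1)\\
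&=(q+1)\sigma(T)+(t-[m])([m+1]-t).
\end{aligned}
\end{equation}

\begin{lem}\label{lines}
Every point set $T$ satisfies $\sigma(T)\ge0$. Equality holds if and only if $T$ lies in an $(m+1)$-subspace and meets all its lines.
\end{lem}
\begin{proof}
If $T$ lies in an $(m+1)$-subspace $U$, then $\sigma(T)$ is the number of lines of $U$ missing $T$. So it suffices to show $\sigma(T)>0$ whenever the span $W$ of $T$ has dimension at least $m+2$. Suppose not. Choose a counterexample with $\dim W$ smallest and, subject to this, with $|T|$ largest.

Let $Q\in W\bs T$. By the choice of $T$, we have $\sigma(T/Q)\ge0$ and $\sigma(T\cup\{Q\})>0$. The latter implies $b_T(Q)>[m]$. Also $T\ne W$ by (\ref{loss}). Hence $T$ is not a subspace, and $\ell_T(Q)>0$ for at least one $Q\in W\bs T$.

The lines through $Q$ contribute $\ell_T(Q)$ to $x(T)$, and every other line lies in exactly one plane through $Q$. Summing over the planes $\pi$ of $W$ which contain $Q$ and meet $T$, we get
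$$x(T)=\ell_T(Q)+\sum_\pi\big(x(T\cap\pi)-\ell_{T\cap\pi}(Q)\big),\qquad x(T/Q)=\sum_\pi\big(b_{T\cap\pi}(Q)-1\big).$$
It follows that
$$\sigma(T)-\sigma(T/Q)=\sum_\pi\mu(T\cap\pi)-([m]-1)\ell_T(Q).$$
Next, count the ordered pairs $(L,L')$ of distinct lines through $Q$ meeting $T$, each with weight $|L\cap T|-1$. This gives
$$\sum_\pi\ell_{T\cap\pi}(Q)\big(b_{T\cap\pi}(Q)-1\big)=\ell_T(Q)(b_T(Q)-1).$$
In the last two displays, $\pi$ contributes only if it is spanned by $T\cap\pi$. Sum over $Q$ and apply Lemma \ref{plane} to each such plane. We obtain
$$0\ge\sum_{Q\in W\bs T}\big(\sigma(T)-\sigma(T/Q)\big)\ge\sum_{Q\in W\bs T}\ell_T(Q)\big(b_T(Q)-[m]\big)>0,$$
a contradiction.
\end{proof}

\begin{lem}\label{metsch}
Every point set $T$ satisfies
$$|\mh_1(T)|\le h(n,k,s)-(s-|T|)\Lambda.$$
If $|T|=s$, then equality holds if and only if $T$ is compact.
\end{lem}
\begin{proof}
Let $t=|T|$, and let $e$ be the number of $k$-subspaces missing $T$. The inequality says
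\begin{equation}\label{miss}
e\ge q^{mk}\gb{n-m}k-(t-[m])\Lambda.
\end{equation}
We use induction on $k$, with $m$ and $n-k$ fixed. For $k=1$ both sides equal $[n]-t$. Let $k\ge2$ and $\Lambda'=q^{m(k-2)}\gb{n-m-2}{k-2}>0$. Applying the induction hypothesis to each $T/Q$, we have
$$Ke\ge\sum_{Q\notin T}\big(\Lambda-(b_T(Q)-[m])\Lambda'\big).$$
By (\ref{loss}),
$$\sum_{Q\notin T}(b_T(Q)-[m])=(t-[m])(N-[m+1])-(q+1)\sigma(T).$$
Since $(N-[m+1])\Lambda'=(K-1)\Lambda$ and $(N-[m])\Lambda=Kq^{mk}\gb{n-m}k$, it follows that
$$Ke\ge Kq^{mk}\gb{n-m}k-K(t-[m])\Lambda+(q+1)\Lambda'\sigma(T).$$
Now Lemma \ref{lines} gives (\ref{miss}), and shows that equality with $t=s$ forces $T$ to be compact. Conversely, let $T$ be compact in $U$. A $k$-subspace misses $T$ exactly when it misses $U$ or meets $U$ in a single point outside $T$. So $e=q^{(m+1)k}\gb{n-m-1}k+([m+1]-t)\Lambda$, which equals the right side of (\ref{miss}).
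\end{proof}

We turn to the decomposition of a family into a main part and a remainder. For sets, a similar removal of points of large degree appears in \cite{BDE}.

\begin{lem}\label{cover}
Let $t\ge0$ be an integer, and let $\mf\subseteq\gb Vk$ satisfy $\nu(\mf)\le t$. There is a set $S$ of at most $t$ points such that $\mb=\mf\bs\mh_1(S)$ and $r=t-|S|$ satisfy
$$\nu(\mb)\le r,\qquad|\mb_P|\le rKD_2\ \text{ for every point }P,\qquad|\mb|\le r^2K^2D_2.$$
\end{lem}
\begin{proof}
Choose $S$ maximal subject to $\nu(\mf\bs\mh_1(S))\le t-|S|$; the empty set has this property. If $P\in S$, then $\mb_P=\emptyset$. If $P\notin S$, then by maximality $\mb\bs\mb_P$ contains a matching of size $r$. Its union consists of $rK$ points other than $P$, and it meets every member of $\mb$. Hence $|\mb_P|\le rKD_2$. Finally, every member of $\mb$ contains one of the at most $rK$ points covered by a largest matching in $\mb$. This gives the last bound.
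\end{proof}

The bound on $|\mb|$ can be improved by comparing moments of a function of degree one. Moment comparisons of this kind are familiar from the study of expansion in Grassmann graphs \cite{KMS}.

\begin{lem}\label{moment}
Let $8r\le q^{n-2k}$. Suppose that $\mb\subseteq\gb Vk$ satisfies $\nu(\mb)\le r$ and $|\mb_P|\le rKD_2$ for every point $P$. Then $|\mb|\le\frac78rD$.
\end{lem}
\begin{proof}
Suppose that $\mb$ is non-empty, so $r\ge1$. Put
$$y=\frac{|\mb|}{rD},\qquad\kappa=\frac{rK^2}N<\frac1{8(q-1)},\qquad d(P)=\frac{|\mb_P|}D\le\kappa.$$
Write $z_1=\sum_Pd(P)=Kry$, $z_2=\sum_Pd(P)^2$ and $g(F)=\sum_{P\in F}d(P)$. Expectations below refer to a uniformly random $k$-subspace. It contains a given point, line or plane with probability
$$p_1=\frac KN,\qquad p_2=p_1\frac{K-1}{N-1},\qquad p_3=p_2\frac{K-q-1}{N-q-1},$$
respectively. In particular, $a:=\E g=p_1z_1=\kappa y$.

The mean of $g$ over $\mb$ is $\omega=z_2/(ry)$. A member $F$ of $\mb$ meets at most $Dg(F)$ members of $\mb$, itself included. By Tur\'an's theorem, $r\ge|\mb|/(D\omega)$, that is, $\omega\ge y$. The function $u\mapsto u\max\{u-a,0\}^2$ is convex for $u\ge0$, and $\mb$ has density $p_1ry$ in $\gb Vk$. So Jensen's inequality gives
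\begin{equation}\label{low}
\E\,g(g-a)^2\ge p_1ry\,\omega(\omega-a)^2\ge p_1z_2\,y^2(1-\kappa)^2.
\end{equation}

For an upper bound, expand $g^3$ as a sum of $d(P)d(Q)d(R)$ over ordered triples of points. The triples with exactly two distinct points have total weight at most $3z_1z_2$. By $2d(Q)d(R)\le d(Q)^2+d(R)^2$, the triples of distinct collinear points have total weight at most $(q-1)z_1z_2$. Hence
$$\E g^3\le p_1\kappa z_2+(q+2)p_2z_1z_2+p_3z_1^3.$$
Since $\E g^2\ge p_2z_1^2$ and $p_2z_1\le p_1a$, we get
\begin{equation}\label{up}
\E\,g(g-a)^2\le p_1z_2\big(\kappa+(q+2)\kappa y\big)+(p_3-2p_1p_2+p_1^3)z_1^3.
\end{equation}
Write $p_2=p_1^2(1-e_1)$ and $p_3=p_1p_2(1-e_2)$. Then
$$e_1=\frac{N-K}{K(N-1)}\le\frac13,\qquad e_2=\frac{(q+1)(N-K)}{K(N-q-1)}\ge3e_1,$$
so $p_3-2p_1p_2+p_1^3=p_1^3(e_1-e_2(1-e_1))\le0$. Note that $\kappa\le1/8$ and $(q+2)\kappa\le1/2$. Thus (\ref{low}) and (\ref{up}) yield $49y^2\le8+32y$, which implies $y<7/8$.
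\end{proof}

A \emph{weight function} is a map $w$ from the points of $V$ to $[0,1]$. For a point set $A$, write $w(A)=\sum_{P\in A}w(P)$. The next lemma rounds a weight function to a point set. The factor $2$ in it is the source of the limit $1/2$ in Theorem \ref{main2}.

\begin{lem}\label{round}
Let $w$ be a weight function with $w(V)=z>0$. There is a set $S$ of at most $z$ points such that at most $2z(z-|S|)D_2$ of the $k$-subspaces $F$ satisfy both $F\cap S=\emptyset$ and $w(F)\ge1$.
\end{lem}
\begin{proof}
Let $B=\{P:w(P)\le1/2\}$ and $\beta=w(B)$. Define
$$S=\{P\notin B:z(1-w(P))\le\beta w(P)\},$$
and let $A$ consist of the points outside $B\cup S$. Put $e=w(A)-|A|/2\ge0$ and $\gamma=|A|/2+\beta$, so that $z=w(S)+e+\gamma$. For $P\in A$ we have $(z+\beta)(1-w(P))>\beta$, and hence
\begin{equation}\label{r1}
\frac\beta{1-w(P)}=2\beta+(2w(P)-1)\frac\beta{1-w(P)}\le2\beta+(2w(P)-1)(z+\beta).
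\end{equation}

We count the $k$-subspaces $F$ with $F\cap S=\emptyset$ and $w(F)\ge1$ according to $F\cap A$. At most $|A|^2D_2/2$ of them have $|F\cap A|\ge2$. If $F\cap A=\{P\}$, then $w(F\cap B)\ge1-w(P)$. The sum of $w(F\cap B)$ over all $k$-subspaces through $P$ is $\beta D_2$, so there are at most $\beta D_2/(1-w(P))$ such $F$. If $F\subseteq B$, then
$$\sum_{P\in F}\ \sum_{Q\in F\bs\{P\}}w(P)w(Q)\ge w(F)\Big(w(F)-\frac12\Big)\ge\frac12,$$
so there are at most $2\beta^2D_2$ such $F$. By (\ref{r1}), the total is at most
$$\Big(\frac{|A|^2}2+2\beta|A|+2e(z+\beta)+2\beta^2\Big)D_2=2\big(\gamma^2+e(z+\beta)\big)D_2.$$
On the other hand, $z(|S|-w(S))\le\beta w(S)$ by the definition of $S$. As $\gamma\ge\beta$, we obtain
$$z(z-|S|)\ge z(\gamma+e)-\beta w(S)=\gamma^2+e(z+\gamma)+(\gamma-\beta)w(S)\ge\gamma^2+e(z+\beta)\ge0.$$
This proves both assertions.
\end{proof}

To pass between matchings and weight functions we use the following theorem of Kahn.

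\begin{lem}[Kahn \cite{K}]\label{kahn}
For every integer $K\ge2$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $\mg$ be a $K$-uniform hypergraph with non-negative weights $\varphi(G)$ on its edges. Suppose that the edges containing any one vertex have total weight at most $1$, and that the edges containing any two distinct vertices have total weight at most $\delta$. Then $\sum_{G\in\mg}\varphi(G)\le(1+\varepsilon)\nu(\mg)$.
\end{lem}

\begin{lem}\label{frac}
Let $0<\varepsilon<1$, and let $n$ be sufficiently large in terms of $q$, $k$ and $\varepsilon$. Suppose that $\mf\subseteq\gb Vk$ and $\nu(\mf)\le s\le M$.
\begin{itemize}
\item[\rm(i)] There is a weight function $w$ with $w(V)=(1+\varepsilon)s$ such that $w(F)\ge1$ for all but at most $\varepsilon sD$ members $F$ of $\mf$.
\item[\rm(ii)] There is a set $S$ of at most $s$ points with $|\mf\bs\mh_1(S)|\le\frac{2s}M(s-|S|)D+8\varepsilon sD$.
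\end{itemize}
\end{lem}
\begin{proof}
(i) Take $\delta$ from Lemma \ref{kahn} for $K$ and $\varepsilon/4$. Consider the linear program which maximizes $\sum_{F\in\mf}\varphi(F)$ under the constraints of that lemma. Its value is at most $(1+\varepsilon/4)s$. By duality, there are non-negative numbers $u(P)$ and $v(\{P,Q\})$, indexed by points and by pairs of points, such that
$$\sum_Pu(P)+\delta\sum_{\{P,Q\}}v(\{P,Q\})\le(1+\varepsilon/4)s$$
and $u(F)+v(F)\ge1$ for all $F\in\mf$. Here $u(F)$ and $v(F)$ are the sums over the points and pairs in $F$. We have $\sum_{F\in\mf}v(F)\le2sD_2/\delta$. So at most $8sD_2/(\varepsilon\delta)$ members have $v(F)>\varepsilon/4$, and this is at most $\varepsilon sD$ for large $n$. Put $w=\min\{1,u/(1-\varepsilon/4)\}$. Then all other members have $w(F)\ge1$, and $w(V)\le(1+\varepsilon)s$. Since $(1+\varepsilon)s\le N$, we can increase $w$ until $w(V)=(1+\varepsilon)s$.

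(ii) Apply Lemma \ref{round} to $w$, with $z=(1+\varepsilon)s$. As $z(z-|S|)\le s(s-|S|)+3\varepsilon s^2$, the resulting set $S$ satisfies
$$|\mf\bs\mh_1(S)|\le\varepsilon sD+2z(z-|S|)\frac DM\le\frac{2s}M(s-|S|)D+7\varepsilon sD.$$
If $|S|>s$, delete $|S|-s\le\varepsilon s$ points from $S$. The left side is then at most $8\varepsilon sD$.
\end{proof}

Our last lemma shows that points of almost full degree can all be matched at once. Its proof uses the standard device of setting aside a random set of vertices in which to complete a matching.

\begin{lem}\label{extend}
Let $0<\beta<1/2$, and let $n$ be sufficiently large in terms of $q$, $k$ and $\beta$. Let $\mg\subseteq\gb Vk$, and let $S$ be a set of at most $(1/2-\beta)M$ points such that $|\mg_P|\ge(1-\beta/2)D$ for each $P\in S$. Then $\nu(\mg)\ge|S|$.
\end{lem}
\begin{proof}
For $P\in S$, let $\mg(P)=\{G\in\mg:G\cap S=\{P\}\}$. Then
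$$|\mg(P)|\ge|\mg_P|-|S|D_2\ge(1/2+\beta/2)D.$$
Form a set $R$ by including each point outside $S$ independently with probability $\rho=\beta/(4K)$. Put
$$\mg'(P)=\{G\in\mg(P):G\cap R=\emptyset\},\qquad\mg''(P)=\{G\in\mg(P):G\bs\{P\}\subseteq R\}.$$
Their expected sizes are at least $(1/2+\beta/4)D$ and $\rho^KD/2$, respectively. The choice made at one point changes either size by at most $D_2\le KD/N$. By the bounded differences inequality \cite{Mc}, either size falls more than $\theta D$ below its mean with probability at most $\exp(-2\theta^2N/K^2)$. As $|S|\le N$ and $n$ is large, we can fix $R$ such that
$$|\mg'(P)|\ge D/2,\qquad|\mg''(P)|\ge\rho^KD/4\qquad\text{for all }P\in S.$$

Give each member of $\mg'(P)$ the weight $1/|\mg'(P)|$. The total weight is $|S|$. The weight on a point of $S$ is $1$, and the weight on any other point is at most $2|S|D_2/D\le1$. The weight on a pair of points is at most $2D_2/D\le2/M$. Let $\xi=\rho^K/(4K)$. By Lemma \ref{kahn}, the union of the families $\mg'(P)$ contains a matching of size at least $(1-\xi)|S|$.

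At most $\xi M/2$ points of $S$ remain uncovered. For each of them in turn, say $P$, choose a member of $\mg''(P)$ disjoint from all members chosen so far. This is possible, because at most $\xi KM/2$ points of $R$ have been used, and they exclude at most $\xi KD/2<|\mg''(P)|$ members. We end with a matching of size $|S|$.
\end{proof}

\section{Proof of main results}

If $S$ is a compact set of $s$ points, then $\nu(\mh_1(S))\le s$, and $|\mh_1(S)|=h(n,k,s)$ by Lemma \ref{metsch}. So for Theorems \ref{main1} and \ref{main2} we may assume
\begin{equation}\label{big}
\nu(\mf)\le s,\qquad|\mf|\ge h(n,k,s),
\end{equation}
and it suffices to find a set $S$ of at most $s$ points and a number $\Gamma<\Lambda$ with
\begin{equation}\label{goal}
|\mf\bs\mh_1(S)|\le(s-|S|)\Gamma.
\end{equation}
Indeed, Lemma \ref{metsch} then gives
$$h(n,k,s)\le|\mf|\le|\mh_1(S)|+(s-|S|)\Gamma\le h(n,k,s)-(s-|S|)(\Lambda-\Gamma).$$
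This forces $|S|=s$ and $\mf=\mh_1(S)$, and $S$ is compact by the same lemma.

\subsection{Proof of Theorem \ref{main1}}

Take $S$ from Lemma \ref{cover} with $t=s$. By Lemma \ref{moment}, (\ref{goal}) holds with $\Gamma=7D/8$. Since $s/M\le sq^{k-n}<1/8$, Lemma \ref{slope} gives $\Lambda>7D/8$. The theorem follows.\qed

\subsection{Proof of Theorem \ref{main2}}

Put $c=q^{-k}/3$ and $\beta=1/2-\alpha_q$. Using the first bound in Lemma \ref{slope} if $\alpha_q=1/3$, and the second bound otherwise, we get
\begin{equation}\label{gap}
\Lambda\ge(2\alpha_q+c)D>2D/3.
\end{equation}
Fix $\varepsilon\in(0,1)$ with $8\varepsilon(1/c+4K/\beta)\le\beta/(8K^2)$. These constants depend only on $q$ and $k$. We construct $S$ in three steps.

\medskip
\noindent{\bf Step 1.} There are almost $s$ points of almost full degree.
\medskip

Let $S_0$ be given by Lemma \ref{frac}(ii), and put $r_0=s-|S_0|$. By (\ref{big}), (\ref{gap}) and Lemma \ref{metsch},
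\begin{align*}
|\mh_1(S_0)\bs\mf|&=|\mh_1(S_0)|-|\mf|+|\mf\bs\mh_1(S_0)|\\
&\le-r_0\Lambda+2\alpha_qr_0D+8\varepsilon sD\le(8\varepsilon s-cr_0)D.
\end{align*}
Hence $r_0\le8\varepsilon s/c$ and $|\mh_1(S_0)\bs\mf|\le8\varepsilon sD$. Let
$$S_1=\{P\in S_0:|\mf_P|\ge(1-\beta/4)D\},\qquad r_1=s-|S_1|.$$
Each point of $S_0\bs S_1$ lies in more than $\beta D/4$ members of $\mh_1(S_0)\bs\mf$, and each member has $K$ points. So $|S_0\bs S_1|\le8\varepsilon s\cdot4K/\beta$. By the choice of $\varepsilon$,
\begin{equation}\label{small}
r_1\le\frac{\beta M}{8K^2}.
\end{equation}

\medskip
\noindent{\bf Step 2.} We have $\nu(\mf\bs\mh_1(S_1))\le r_1$.
\medskip

Suppose that $\mf\bs\mh_1(S_1)$ contains a matching of size $r_1+1$. Let $C$ be its union, and let $\mg=\mf\bs\mh_1(C)$. A point $P\in S_1$ is not in $C$. So by (\ref{small}), for large $n$,
$$|\mf_P|-|\mg_P|\le(r_1+1)KD_2\le\Big(\frac\beta{8K}+\frac KM\Big)D\le\frac\beta4D.$$
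Lemma \ref{extend} now gives $\nu(\mg)\ge|S_1|$. Then $\nu(\mf)\ge|S_1|+r_1+1=s+1$, contrary to (\ref{big}).

\medskip
\noindent{\bf Step 3.} The set $S_1$ extends to a set satisfying (\ref{goal}).
\medskip

Apply Lemma \ref{cover} to $\mf\bs\mh_1(S_1)$ with $t=r_1$, and call the resulting set $S_2$. Put $S=S_1\cup S_2$ and $r=r_1-|S_2|$, so that $0\le r\le s-|S|$. By (\ref{small}),
$$|\mf\bs\mh_1(S)|\le r^2K^2D_2\le r\cdot\frac{r_1K^2}MD\le(s-|S|)\frac{\beta D}8.$$
Since $\beta D/8<\Lambda$ by (\ref{gap}), the proof is complete.\qed

\subsection{Proof of Theorem \ref{main3}}

Here $[n-k]<s\le q^{n-k}$, so $m=n-k$ and $\Lambda=q^{(k-1)(n-k)}$.

\medskip
\noindent{\bf (i)} Take subspaces $Z\subseteq W$ of dimensions $n-k-1$ and $n-k+2$. As $q$ is even, the projective plane $W/Z$ contains a hyperoval, that is, a set of $q+2$ points with no three on a line. Let $C$ be the set of points of $W\bs Z$ whose images in $W/Z$ lie on the hyperoval. Each point of $W/Z$ has $q^{n-k-1}$ preimages. Thus $|C|=2s$ and $\nu(\mh_2(C))\le s$.

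Two points of $C$ with different images span a line containing no third point of $C$. There are $s(q+1)q^{n-k-1}$ such lines $L$. For each of them, exactly $q^{(k-2)(n-k)}$ of the $k$-subspaces $F$ satisfy $F\cap W=L$. Therefore
\begin{equation}\label{oval}
|\mf|\ge|\mh_2(C)|\ge\Big(1+\frac1q\Big)s\Lambda.
\end{equation}
By (\ref{prod}), we have $\gb nk\le q^{k(n-k)+2}/(q^2-q-1)$. Also $[n-k]\ge(q+1)q^{n-k-2}$. Since $q\ge4$, it follows that
$$\frac{h(n,k,s)}\Lambda-s=\frac{\gb nk-q^{k(n-k)}}\Lambda-[n-k]\le\frac{(q+1)^2}{q^2-q-1}\,q^{n-k-2}<3q^{n-k-2}\le\frac sq.$$
Comparing with (\ref{oval}), we get $|\mf|>h(n,k,s)$.

By Lemma \ref{cover} with $t=1$, an intersecting family either has a point common to all its members, or has at most $K^2D_2$ members. So for any union $\mg$ of $s$ intersecting families there is a point set $S$ with
\begin{equation}\label{union}
|S|\le s,\qquad|\mg\bs\mh_1(S)|\le(s-|S|)K^2D_2.
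\end{equation}
From $n\ge3k$ and Lemma \ref{slope}, we have $K^2D_2\le K^3D/N\le D/(q-1)^2<\Lambda$. Then Lemma \ref{metsch} gives $|\mg|\le h(n,k,s)<|\mf|$, which proves (i).

\medskip
\noindent{\bf (ii)} Write $\alpha=s/M$ and $\lambda=|\mf|/(MD)$. As $q\ge16$,
$$\frac12<\Big(\frac12+\frac1q\Big)(1-q^{-k})\le\alpha\le\frac12+\frac1q\le\frac9{16}.$$
By (\ref{oval}) and Lemma \ref{slope}, we have $\lambda\ge\alpha(1-2q^{-2}-q^{-3})$. Hence
\begin{equation}\label{def}
(q+1)(\alpha-\lambda)\le\frac9{16}\cdot\frac{(q+1)(2q+1)}{q^3}<0.078.
\end{equation}
Let $\varepsilon=10^{-3}/(q+1)$. Take $w$ from Lemma \ref{frac}(i), and put $\mf'=\{F\in\mf:w(F)\ge1\}$. Let $X$ be a uniformly random $k$-subspace. The random variable $w(X)-\mathbf 1_{\mf'}(X)$ is non-negative, so
\begin{equation}\label{excess}
0\le\E\big(w(X)-\mathbf 1_{\mf'}(X)\big)\le(1+\varepsilon)\alpha-(\lambda-\varepsilon\alpha)\le\alpha-\lambda+2\varepsilon.
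\end{equation}

Suppose that (ii) fails for $\mg=\gb Vk\bs\mf$. Then there is a point set $S$ which satisfies (\ref{union}) or $\mg=\mh_1(S)$. In both cases $|\mg\bs\mh_1(S)|\le K^2D\le\varepsilon MD$ for large $n$.

Choose a uniformly random $(k-2)$-subspace $Y$ of $X$. There are $q+1$ subspaces $T$ of dimension $k-1$ with $Y\subseteq T\subseteq X$. Let $J$ be the number of them which contain a point of $S\bs Y$. Then $J\le q+1$ and $J\le|X\cap S|$. Put
$$a=\E\big(\mathbf 1_\mf(X)J\big),\qquad b=\E\big(\mathbf 1_\mg(X)J\big).$$
For a given $X$ meeting $S$, we have $J\ge1$ with probability at least $1-[k-2]/[k]\ge1-q^{-2}$. Also $\lambda\le\alpha+2\varepsilon$ by (\ref{excess}). Thus
$$b\ge(1-q^{-2})(1-\lambda-\varepsilon)\ge\frac{255}{256}\Big(\frac7{16}-3\varepsilon\Big)>0.43.$$
If $\mg=\mh_1(S)$, then $a=0$. If (\ref{union}) holds, then $a+b\le\E|X\cap S|\le\alpha\le9/16$. In both cases $a<0.14$.

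We estimate $\E(w(X)J)$ in two ways. In a uniformly random flag $Y\subseteq T\subseteq X$, conditionally on $Y$ and $T$, every point of $V$ lies in $X$ with probability at least $q^{k-1}/N\ge(1-q^{-1})/M$. Since $w(V)\ge s$, this gives
$$\E\big(w(X)J\big)\ge(1-q^{-1})\,\alpha\,\E J\ge0.46(a+b).$$
On the other hand, $J\le q+1$ together with (\ref{def}) and (\ref{excess}) gives
$$\E\big(w(X)J\big)\le\E\big(\mathbf 1_{\mf'}(X)J\big)+(q+1)(\alpha-\lambda+2\varepsilon)\le a+0.08.$$
Consequently $0.19<0.46b\le0.54a+0.08<0.16$. This contradiction proves (ii).\qed

\medskip
\noindent{\bf Remark.} The $k$-subspaces not contained in a given hyperplane form a family of size $q^{n-k}D$. Each of them has $q^{k-1}$ of the $q^{n-1}$ points outside the hyperplane, so the matching number is at most $q^{n-k}$. Since $h(n,k,s)<sD$ for $s\ge2$, the conclusion of Theorem \ref{main2} fails at $s=q^{n-k}\le M$. Hence its range is optimal within a factor of $3$ for every $q$. We do not know whether Ihringer's conjecture fails for odd $q$, and we have not determined the extremal families in Theorem \ref{main3}. Our results say nothing new for $n=2k$.

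\end{document}
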